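# A short proof of the Hyder–Martinazzi theorem on half-harmonic maps into the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyder and Martinazzi proved that the Dirichlet problem for half-harmonic maps from an interval into the circle, with non-constant exterior data, has a second solution. It minimizes the energy in an explicitly determined degree class. We give a short proof of the full statement. Two trigonometric identities replace the harmonic extension, the gluing construction, the sharp energy expansion and the surgery formula for the degree. The existence of a second solution is obtained without the Euler–Lagrange equation, regularity theory or unique continuation.

## 1. Introduction

Let $I=(-1,1)$, and write $p\wedge q=\operatorname{Im}(\bar p q)$ for $p,q\in\mathbb C$. For measurable $f:\mathbb R\to\mathbb C$ put

$$
E(f)=\iint_{\mathbb R^2}|f(x)-f(y)|^2\,d\mu,\qquad d\mu=\frac{dx\,dy}{2\pi(x-y)^2}.
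$$

This is the energy $\|(-\Delta)^{1/4}f\|_{L^2}^2$. Let $X$ be the set of maps $v:\mathbb R\to\mathbb S^1\subset\mathbb C$ with $E(v)<\infty$. It is a group under pointwise multiplication, and each $v\in X$ has an integer degree (see Section 2). For $g\in X$ and $k\in\mathbb Z$ set

$$
X_g=\{v\in X: v=g\text{ a.e. on }\mathbb R\setminus I\},\qquad X_{g,k}=\{v\in X_g:\deg v=k\}.
$$

Critical points of $E$ in $X_g$ are called half-harmonic in $I$. They are smooth in $I$, by a theorem of Da Lio and Rivière.

**Theorem** (Hyder–Martinazzi [8, Theorems 1.1 and 1.2]). *Let $g\in X$ be non-constant on $\mathbb R\setminus I$. Let $u$ minimize $E$ in $X_g$, and let $d=\deg u$.*

* **(a)** *$E$ has a minimizer in at least one of $X_{g,d-1}$ and $X_{g,d+1}$. This map is a critical point of $E$ in $X_g$ different from $u$.*
* **(b)** *If $x_0\in I$, $u'(x_0)\neq0$ and $\sigma=\operatorname{sign}\big(u(x_0)\wedge u'(x_0)\big)$, then $E$ has a minimizer in $X_{g,d-\sigma}$.*
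* **(c)** *There exists $x_0\in I$ with $u'(x_0)\ne0$.*

### Previous work

The theorem is a fractional analogue of the result of Brezis–Coron [3] and Jost [10] on harmonic maps from the disc into $\mathbb S^2$. Its main difficulty is to find a competitor of the required degree with energy strictly below $E(u)+2\pi$.

The proof in [8, Lemma 4.1] follows [3]. It extends $u$ harmonically to the half-plane, inserts a bubble in a small half-disc, and interpolates across a half-annulus. The energies of the three pieces are expanded to second order. The gain and the loss have the same order, so the constants must be computed and a parameter tuned; the conclusion rests on $\ln2<1$. The degree of the glued map is then found from a surgery formula for $H^{1/2}$ maps [8, Section 3.2].

The sequel [9] proves further multiplicity results, and uses products of circle-valued maps to define relative degrees. It quotes the theorem above from [8]. I know of no other proof.

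### What is new

The theorem is that of [8]; the new contribution is the proof of the strict inequality. We multiply $u$ by a loop $w$ of degree one, concentrated at scale $\varepsilon$, and use an exact identity

$$
E(uw^{\pm1})=E(u)+E(w)-N\pm S .
$$

Two observations then suffice.

1. **The gain and the loss have different orders.** The loop costs $2\pi+O(\varepsilon^2)$. The term $N$ has a nonnegative integrand, and the exterior datum alone gives $N\ge c\varepsilon$. So one of the two signs works, which proves (a). This holds for every map in $X_g$, whether or not it is smooth or critical.
2. **The sign of $S$ can be read off pointwise.** After one use of the Euler–Lagrange equation, the integrand of $S$ has a fixed sign. This proves (b) with no further estimate.

Part (c) is an elementary moment argument.

Several ingredients are borrowed. The compactness threshold in Lemma 1 is the standard one of [3], [1] and [8]. Multiplication by a concentrated Möbius factor is familiar from Ginzburg–Landau problems with prescribed degrees [1], and cut-off factors like ours appear in [2] and [7]. Equation (6) is the fractional conservation law of [11]. We prove all of these in the form needed, and use no result of [8] or [9].

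## 2. Preliminaries

We quote three standard facts, which [8] also uses or which belong to basic degree theory. For bounded measurable $f$, let $c_n(f)$ be the Fourier coefficients defined by $f(\tan\frac t2)=\sum_{n\in\mathbb Z} c_n(f)e^{int}$.

**Energy.** The substitution $x=\tan\frac t2$ and Parseval's identity give $E(f)=2\pi\sum|n||c_n(f)|^2$; see [4, Lemma 12.5]. For $f\in H^1(\mathbb R)$, Plancherel's identity gives $E(f)=\int|\xi||\hat f|^2\,d\xi\le\|f\|_{H^1}^2$.

**Degree** ([5], [4, Chapter 12]). For $v\in X$, the number $\deg v=\sum n|c_n(v)|^2$ is an integer. It is the winding number when $v(\tan\frac t2)$ is smooth on the circle, and $\deg(vw)=\deg v+\deg w$. Up to a rotation, $\tan\frac t2$ is the stereographic projection used in [8], so this is the same degree.

**Regularity** ([6]; see [12, Theorem 1.1] for the local statement). A critical point of $E$ in $X_g$ belongs to $C^\infty(I)$. We use only that $u\in C^1(I)$, and only in (b) and (c), whose statements involve $u'$.

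The first two facts give

$$
E(v)\pm2\pi\deg v=2\pi\sum_{n\in\mathbb Z}(|n|\pm n)\,|c_n(v)|^2\qquad(v\in X).\tag{1}
$$

Every term on the right is nonnegative. From now on, $g$, $u$ and $d$ are as in the theorem.

**Lemma 1.** *If $m_k:=\inf_{X_{g,k}}E<E(u)+2\pi$, then $m_k$ is attained. Every minimizer in $X_{g,k}$ is a critical point of $E$ in $X_g$.*

*Proof.* Take a minimizing sequence in $X_{g,k}$. Viewed on the circle, it is bounded in $H^{1/2}$ and hence precompact in $L^2$. A subsequence therefore converges in $L^2$ of the circle and almost everywhere to some $v$, and $v\in X_g$ by Fatou's lemma. Each Fourier coefficient converges, so Fatou's lemma for the series (1) gives

$$
E(v)\pm2\pi\deg v\le m_k\pm2\pi k
$$

for both signs. Thus

$$
E(v)+2\pi|\deg v-k|\le m_k<E(u)+2\pi\le E(v)+2\pi .
$$

It follows that $\deg v=k$ and $E(v)=m_k$.

By its Fourier formula, the degree is continuous in the $H^{1/2}$ norm, hence locally constant. So a minimizer in $X_{g,k}$ is a local minimizer in $X_g$, and in particular a critical point. ∎

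## 3. The second solution

**Lemma 2.** *Let $J\subset I$ be an open interval with centre $x_0$. For all small $\varepsilon>0$ there is a map $w=e^{i\theta}$ with $w-1\in C_c^\infty(J)$, where $\theta:\mathbb R\to[0,2\pi]$ is smooth and nondecreasing from $0$ to $2\pi$, such that*

$$
E(w)\le2\pi+C\varepsilon^2,\qquad |w(x)-1|^2\ge2\quad\text{for }|x-x_0|<\varepsilon.\tag{2}
$$

*Here $C$ depends only on $J$. In particular, $w\in X$ and $\deg w=1$.*

*Proof.* By translation, assume $x_0=0$. Fix $\eta\in C_c^\infty(J;[0,1])$ with $\eta=1$ near $0$ and $x\eta'(x)\le0$. Put

$$
w(x)=\frac{x-i\varepsilon\eta(x)}{x+i\varepsilon\eta(x)},\qquad B(x)=\frac{x-i\varepsilon}{x+i\varepsilon}.
$$

Then $w=e^{i\theta}$ with $\theta=2\pi-2\arg(x+i\varepsilon\eta)$, where the argument is taken in $[0,\pi]$. This phase goes from $0$ to $2\pi$, and

$$
\theta'=\frac{2\varepsilon(\eta-x\eta')}{x^2+\varepsilon^2\eta^2}\ge0 .
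$$

For small $\varepsilon$ and $|x|<\varepsilon$ we have $\eta(x)=1$, so $|w(x)-1|^2=4\varepsilon^2/(x^2+\varepsilon^2)\ge2$.

To bound the energy, write

$$
w-B=\varepsilon\cdot\frac{2ix(1-\eta)}{(x+i\varepsilon\eta)(x+i\varepsilon)} .
$$

The fraction vanishes on a fixed neighbourhood of $0$. Hence it and its derivative are bounded by $C/(1+|x|)$, uniformly for $0<\varepsilon<1$. This gives $\|w-B\|_{H^1}\le C\varepsilon$.

Also $B(\tan\frac t2)=(r-e^{it})/(1-re^{it})$ with $r=\frac{1-\varepsilon}{1+\varepsilon}\in(0,1)$, so $c_n(B)=0$ for $n<0$. Since $\deg w=1$, formula (1) yields

$$
E(w)-2\pi=4\pi\sum_{n<0}|n|\,|c_n(w-B)|^2\le2E(w-B)\le C\varepsilon^2 .\qquad∎
$$

The next proposition is the main estimate.

**Proposition 3.** *Fix $J$, and let $w$ be given by Lemma 2 with $\varepsilon$ sufficiently small, depending only on $g$ and $J$. Then for every $v\in X_g$ and both signs,*

$$
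E(vw^{\pm1})<E(v)+2\pi\pm S(v),\tag{3}
$$

*where*

$$
S(v)=2\iint\big(v(x)\wedge v(y)\big)\big(w(x)\wedge w(y)\big)\,d\mu .
$$

*Proof.* For $p,q\in\mathbb S^1$ we have $|p\wedge q|\le|p-q|$. So the integral $S(v)$ converges absolutely, by the Cauchy–Schwarz inequality.

Given $x,y$, write $v(y)=e^{ia}v(x)$ and $w(y)=e^{ib}w(x)$. Then $|v(x)-v(y)|^2=2-2\cos a$ and $v(x)\wedge v(y)=\sin a$, and likewise for $w$ and $b$. The addition formula for the cosine can be written as

$$
\begin{aligned}
2-2\cos(a\pm b)={}&(2-2\cos a)+(2-2\cos b)\\
&-\tfrac12(2-2\cos a)(2-2\cos b)\pm2\sin a\sin b .
\end{aligned}
$$

Integrating against $\mu$ gives

$$
E(vw^{\pm1})=E(v)+E(w)-N\pm S(v),\tag{4}
$$

where

$$
N=\frac12\iint|v(x)-v(y)|^2\,|w(x)-w(y)|^2\,d\mu .
$$

Set

$$
\gamma=\min_{p\in\mathbb S^1}\int_{|y|>1}\frac{|p-g(y)|^2}{y^2}\,dy .
$$

The integral is continuous in $p$, and it never vanishes because $g$ is non-constant outside $I$. So $\gamma>0$.

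In $N$, keep only the pairs with $|x-x_0|<\varepsilon$ and $|y|>1$. For these, $v(y)=g(y)$, $w(y)=1$ and $|x-y|\le2|y|$. By (2),

$$
N\ge\int_{|x-x_0|<\varepsilon}\int_{|y|>1}\frac{|v(x)-g(y)|^2}{8\pi y^2}\,dy\,dx\ge\frac{\gamma\varepsilon}{4\pi}.\tag{5}
$$

Hence $E(w)-N\le2\pi+C\varepsilon^2-\gamma\varepsilon/(4\pi)<2\pi$ for small $\varepsilon$, and (4) gives (3). ∎

**Proof of (a).** Apply Proposition 3 with $J=I$ and $v=u$, and choose the sign so that $\pm S(u)\le0$. Then $uw^{\pm1}\in X_{g,d\pm1}$ has energy less than $E(u)+2\pi$. Lemma 1 gives a minimizer in that class. It is a critical point, and it differs from $u$ because its degree does. ∎

## 4. The sign of the degree change

We first derive the Euler–Lagrange equation. For real $\zeta\in C_c^\infty(I)$ and $\tau\in\mathbb R$, the map $ue^{i\tau\zeta}$ belongs to $X_g$. Its energy integrand is $2-2\cos(a+\tau b)$, where $u(y)=e^{ia}u(x)$ and $b=\zeta(y)-\zeta(x)$. The second $\tau$-derivative of this integrand is bounded by $2b^2\in L^1(\mu)$. We may therefore differentiate under the integral at $\tau=0$, and minimality gives

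$$
\iint\big(u(x)\wedge u(y)\big)\big(\zeta(x)-\zeta(y)\big)\,d\mu=0.\tag{6}
$$

**Proof of (b).** The vector $u'(x_0)$ is nonzero and orthogonal to $u(x_0)$, so $\sigma=\pm1$. By continuity, there is an open interval $J\subset I$ centred at $x_0$ such that $\sigma\,u(x)\wedge u'(s)>0$ for all $x,s\in J$. For $x,y\in J$, the quantity

$$
\sigma\,u(x)\wedge u(y)=\int_x^y\sigma\,u(x)\wedge u'(s)\,ds\tag{7}
$$

then has the sign of $y-x$.

Take $w=e^{i\theta}$ from Proposition 3 for this $J$. Add twice equation (6), with $\zeta=\sin\theta\in C_c^\infty(J)$, to the definition of $S(u)$. This gives

$$
S(u)=2\iint\big(u(x)\wedge u(y)\big)\,T(x,y)\,d\mu,
$$

where

$$
\begin{aligned}
T(x,y)&=\sin\big(\theta(y)-\theta(x)\big)+\sin\theta(x)-\sin\theta(y)\\
&=4\sin\frac{\theta(x)}2\,\sin\frac{\theta(y)}2\,\sin\frac{\theta(y)-\theta(x)}2 .
\end{aligned}
$$

Geometrically, $T$ is twice the signed area of the triangle with vertices $1$, $w(x)$, $w(y)$.

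Outside $J$ we have $\theta\in\{0,2\pi\}$, so $T$ vanishes outside $J\times J$. Since $\theta$ is nondecreasing with values in $[0,2\pi]$, we also have $(y-x)T(x,y)\ge0$. Comparing with (7), we find

$$
\sigma\,\big(u(x)\wedge u(y)\big)\,T(x,y)\ge0\qquad\text{for all }x,y.
$$

Thus $\sigma S(u)\ge0$, and (3) gives

$$
E(uw^{-\sigma})<E(u)+2\pi-\sigma S(u)\le E(u)+2\pi .
$$

As $uw^{-\sigma}\in X_{g,d-\sigma}$, Lemma 1 completes the proof. ∎

## 5. The minimizer is not constant in $I$

**Proof of (c).** Suppose that $u'=0$ on $I$. After multiplying $u$ and $g$ by a constant, we may assume that $u=1$ on $I$. Put $h=\operatorname{Im}u$. Then $u(x)\wedge u(y)=h(y)$ for $x\in I$, and $h=0$ on $I$. Since $\zeta$ is arbitrary, (6) becomes

$$
\int_{|y|>1}\frac{h(y)}{(y-x)^2}\,dy=0\qquad(x\in I).
$$

Differentiate $n$ times at $x=0$ and substitute $y=1/s$. This gives $\int_{-1}^1h(1/s)\,s^n\,ds=0$ for every $n\ge0$. Polynomials are dense in $L^2(-1,1)$, so $h=0$ almost everywhere. Hence $u$ takes only the values $\pm1$.

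It is well known that such a map of finite energy is constant; here is a proof. Put

$$
\omega(t)=\int_{\mathbb R}|u(x+t)-u(x)|^2\,dx=2\int_{\mathbb R}|u(x+t)-u(x)|\,dx .
$$

The first expression gives $\int_0^\infty\omega(t)\,t^{-2}\,dt=\pi E(u)<\infty$. The second gives $\omega(t)\le n\,\omega(t/n)$ for all integers $n\geq1$, by the triangle inequality. Therefore, for every $R>0$,

$$
\int_0^R\frac{\omega(t)}{t^2}\,dt\le\int_0^{R/n}\frac{\omega(t)}{t^2}\,dt\longrightarrow0\qquad(n\to\infty).
$$

So $E(u)=0$ and $u$ is constant on $\mathbb R$. This contradicts the hypothesis on $g$, and the theorem is proved. ∎
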